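\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title[Mass-critical systems with arbitrary couplings]
{Positive normalized solutions of mass-critical Schr\"odinger systems with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the planar cubic Schr\"odinger system with $n$ components and $n$ prescribed masses. On a smooth bounded domain with a hole, we prove that a positive solution exists for every mass vector outside a closed set which meets each ray in a countable set. The coupling matrix is any real symmetric matrix, and no smallness, symmetry or nondegeneracy is required of the masses, the domain or the potentials. The exceptional masses lie on walls determined by the solitons of the autonomous system, and solutions are compact away from these walls. On unbounded domains with a hole and with trapping potentials, we obtain solutions for almost every mass vector. For two strongly repelling components with equal masses and self-interactions, the hole is not needed. Finally, for weak coupling we compute the degree between any consecutive quantized masses, as a product of binomial coefficients. The existence proof uses no classification of solitons. It rests on a Borsuk--Ulam argument for a symmetry which the problem acquires only at very negative energy.
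\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Gross--Pitaevskii system
\begin{equation}\label{eq:system}
-\Delta u_i+(V_i(x)+\lambda_i)u_i=\sum_{j=1}^n\beta_{ij}u_j^2u_i
\quad\text{in }\Omega\subset\R^2,\qquad u_i\in H^1_0(\Omega),
\end{equation}
under the constraints
\begin{equation}\label{eq:masses}
u_i>0,\qquad \int_\Omega u_i^2\,dx=m_i,\qquad i=1,\dots,n.
\end{equation}
The mass vector $m=(m_1,\dots,m_n)$ is given and the frequencies $\lambda_i\in\R$ are unknown. The matrix $\beta=(\beta_{ij})$ is real and symmetric, and its entries may have either sign.

For $U=(u_1,\dots,u_n)$ put
\begin{equation}\label{eq:KP}
K(U)=\int|\nabla U|^2,\qquad
A(U)=K(U)+\sum_i\int V_iu_i^2,\qquad
P(U)=\frac12\sum_{i,j}\beta_{ij}\int u_i^2u_j^2.
\end{equation}
Solutions are critical points of $A-P$ at fixed masses. The dilation $U\mapsto\kappa^{-1}U(\cdot/\kappa)$ preserves the masses and multiplies both $K$ and $P$ by $\kappa^{-2}$, so the problem is $L^2$-critical. We write $W$ for the positive radial solution of $-\Delta W+W=W^3$ in $H^1(\R^2)$, which is unique \cite{Kwong}, and $M_W=\int W^2$.

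For one equation with $\beta_{11}=1$, the energy is unbounded below as soon as $m>M_W$. Guo and Seiringer \cite{GuoSeiringer} described the minimizers in a trap as $m\uparrow M_W$. On a disc without potential, Noris, Tavares and Verzini \cite{NTV} showed that positive solutions exist precisely for $m<M_W$. Pierotti and Verzini \cite{PierottiVerzini} reached larger masses with sign-changing solutions. Positive solutions with mass close to an integer multiple of $M_W$ were constructed by reduction methods in \cite{PPVV,LPWY}.

For critical systems, the literature has mainly treated the same two regimes. Minimizers exist up to a threshold; see \cite{GLWZ} and the references there. Concentrating solutions exist near special values of the parameters, as in \cite{GuoYang} for a total-mass constraint. For two separately prescribed masses and $\beta_{12}<0$, Guo, Li and Song \cite{GuoLiSong} constructed segregated solutions in $\R^2$ when $\beta_{ii}m_i$ approaches $k_iM_W$ from a side determined by the potentials. Their theorem is our starting point. It leaves open what happens at the masses between these values.

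The closest global results that we know of are those of Gao, Guo, Yan and Yu \cite{GGYY}. They treat two cooperative components with one total-mass constraint, in the plane with holes and with trapping potentials. They compute the degree across the first blow-up value, and point out that the next one is harder because several peaks can collapse to one point. They also recall the corresponding scalar results, namely a priori bounds away from the multiples of $M_W$, and existence for $M_W<m<2M_W$ in the presence of a hole.

For mean field equations there is a complete theory of this kind, consisting of the degree formula of Chen and Lin \cite{ChenLin} and the existence theorem of Djadli \cite{Djadli}. Existence was extended to the Toda system in \cite{BJMR}. The variational proofs compare low sublevels with spaces of barycenters, an idea which goes back to Bahri and Coron \cite{BahriCoron}, and they depend on knowing how mass can concentrate. For \eqref{eq:system} this information is not available. The autonomous system depends on the ratios of the frequencies, and already for two competing components with equal frequencies it can have infinitely many positive solutions \cite{WeiWeth}. We prove existence without describing these solutions or the low sublevels.

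\subsection{Main results}
We use the following hypotheses.

\smallskip
\noindent\textbf{(V)} The set $\Omega$ is open and connected, $0\le V_i\in L^\infty_{\rm loc}(\Omega)$, and each space
$H_i=\{u\in H_0^1(\Omega):\int V_iu^2<\infty\}$ is compactly embedded in $L^2(\Omega)$.

\smallskip
\noindent\textbf{(B)} The set $\Omega$ is a bounded connected domain with smooth boundary, and $0\le V_i\in L^\infty(\Omega)$.

\smallskip
\noindent\textbf{(H)} Some smooth Jordan curve in $\Omega$ encloses a disc disjoint from $\Omega$.

\smallskip
Condition (V) follows from (B). It also holds on unbounded domains for nonnegative locally bounded potentials tending to $+\infty$. Any potential bounded below can be made nonnegative by shifting $\lambda_i$. Under (B), condition (H) says that $\Omega$ is not simply connected.

\begin{definition}\label{def:walls}
A vector $m\in[0,\infty)^n$ belongs to the \emph{wall set} $\cW=\cW(\beta)$ if there are a nonempty set $I\subset\{1,\dots,n\}$, numbers $\lambda_i>0$ for $i\in I$, and nonzero nonnegative solutions $\Theta^1,\dots,\Theta^J\in H^1(\R^2)^I$, $J\ge1$, of
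\begin{equation}\label{eq:limit}
-\Delta\Theta_i+\lambda_i\Theta_i=\sum_{j\in I}\beta_{ij}\Theta_j^2\Theta_i,\qquad i\in I,
\end{equation}
such that
\begin{equation}\label{eq:wall}
m_i=\sum_{l=1}^J\int_{\R^2}(\Theta_i^l)^2\qquad\text{for every }i\in I.
\end{equation}
\end{definition}

The wall set does not depend on the domain or the potentials. If $\beta_{ii}>0$, it contains the hyperplanes $\beta_{ii}m_i=kM_W$, $k\ge1$. If $\beta$ is diagonal, it consists of these hyperplanes. The limiting masses in \cite{GuoLiSong} are intersections of two of them.

\begin{theorem}\label{thm:compact}
\textup{(i)} For every $m\in(0,\infty)^n$, the set $\{t>0:tm\in\cW\}$ is at most countable. The set $\cW$ has Lebesgue measure zero.

\textup{(ii)} Assume \textup{(B)}. Let $U^k$ be positive solutions of \eqref{eq:system} with nonnegative potentials bounded in $L^\infty$, couplings $\beta^k\to\beta$ and masses $m^k\to m\in[0,\infty)^n$. If $\|U^k\|_\infty\to\infty$, then $m\in\cW(\beta)$ and $\max_i\lambda_i^k\to+\infty$.
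\end{theorem}

No relation between the frequencies is assumed in (ii), and no bound on the energy or on the number of peaks. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\beta$ be any real symmetric matrix.

\textup{(i)} Assume \textup{(V)} and \textup{(H)}, and let $m\in(0,\infty)^n$. For almost every $t>0$, system \eqref{eq:system} has a positive solution with masses $tm$.

\textup{(ii)} Assume \textup{(B)} and \textup{(H)}. There is a relatively closed set $\mathcal E\subset(0,\infty)^n$, contained in $\cW$, such that \eqref{eq:system}--\eqref{eq:masses} has a solution for every $m\in(0,\infty)^n\setminus\mathcal E$.
\end{theorem}

The result of \cite{NTV} on the disc shows that (H) cannot simply be omitted. Strong repulsion can replace it, however. The next theorem applies in particular to $\Omega=\R^2$.

\begin{theorem}\label{thm:repulsive}
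Let $n=2$, $\beta_{11}=\beta_{22}=a>0$ and $\beta_{12}\le-a$. Under \textup{(V)}, problem \eqref{eq:system}--\eqref{eq:masses} with $m_1=m_2=t$ has a solution for almost every $t>0$. Under \textup{(B)}, it has a solution for every $t$ outside a closed countable subset of $(0,\infty)$.
\end{theorem}

When $V_1=V_2$ one can take $u_1=u_2$. The point of Theorem~\ref{thm:repulsive} is that the two potentials are unrelated.

Our last result counts solutions. Assume (B), and let $\cC$ be the cone of nonnegative functions in $C(\overline\Omega)$. For $U\in\cC^n$, let $\varphi_i(U)$ be the positive $L^2$-normalized first Dirichlet eigenfunction of $-\Delta+V_i-\sum_j\beta_{ij}u_j^2$. The solutions of \eqref{eq:system}--\eqref{eq:masses} are the fixed points of the completely continuous map $U\mapsto(\sqrt{m_i}\,\varphi_i(U))_i$ on $\{U\in\cC^n:\|u_i\|_2^2=m_i\}$. When they form a compact set, we denote their total fixed point index by $d(m)$.

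\begin{theorem}\label{thm:degree}
Assume \textup{(B)} and let $\Omega$ have $h\ge0$ holes. Fix $\beta_{ii}>0$ and $m$ with
\[
k_iM_W<\beta_{ii}m_i<(k_i+1)M_W,\qquad k_i\in\{0,1,2,\dots\}.
\]
If the off-diagonal entries of $\beta$ are sufficiently small in absolute value, then the set of solutions is compact and
\begin{equation}\label{eq:degree}
d(m)=\prod_{i=1}^n\binom{k_i+h-1}{k_i}.
\end{equation}
\end{theorem}

Here $\binom{k+h-1}{k}$ is the coefficient of $x^k$ in $(1-x)^{-h}$. For $n=1$ there is no smallness condition, and \eqref{eq:degree} is the counterpart of the Chen--Lin formula at every nonquantized mass. If all solutions are nondegenerate, there are at least $d(m)$ of them.

We do not decide whether solutions exist on the walls. Nor do we cover bounded potentials on all of $\R^2$, the setting of \cite{GuoLiSong}, where mass can escape to infinity.

The proof of Theorem~\ref{thm:main} compares $\Omega$ with the exterior of a round hole, on which a cyclic group of rotations acts. A function of very negative energy concentrates near a bounded number of points. This bounds the equivariant complexity of the low sublevels in the exterior domain. On the other hand, any compact family of such functions can be carried into $\Omega$, at the price of an arbitrarily small increase of the masses. If there are no solutions, the family can be contracted there. Rotating the contraction produces an equivariant family of one more dimension, and finitely many repetitions exceed the bound.

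Turning a contraction into an equivariant extension is the classical device of perturbation from symmetry \cite{BahriBerestycki,Struwe80}. We combine it with Struwe's monotonicity method \cite{Struwe88,Jeanjean} and Dold's theorem \cite{Dold}. The exchange of components used for Theorem~\ref{thm:repulsive} was exploited at fixed frequencies in \cite{WeiWeth,DWW}. The step which allows a domain and potentials far from symmetric ones is Proposition~\ref{prop:move}.

Theorem~\ref{thm:compact} is proved in Section~\ref{sec:blowup}. Sections~\ref{sec:low} and~\ref{sec:existence} contain the existence argument, and Section~\ref{sec:degree} computes the degree.

\section{Blow-up and the wall set}\label{sec:blowup}

\subsection{The limit profiles}
\begin{lemma}\label{lem:liouville}
Let $D$ be $\R^2$ or a half-plane, and let $\lambda_i\ge0$. Suppose that $\Theta\in(H_0^1(D)\cap L^\infty(D))^n$ is a nonzero nonnegative solution of \eqref{eq:system} in $D$ with $V_i=0$. Then $D=\R^2$, and $\Theta_i=0$ whenever $\lambda_i=0$. Moreover $\int|\Theta|^2\ge c_0$, where $c_0>0$ depends only on $\beta$.
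\end{lemma}
\begin{proof}
Let $D=\{x_2>0\}$. Then $\Theta\in H^2(D)^n$. As in \cite{EstebanLions}, we multiply the $i$th equation by $\partial_2\Theta_i$, add and integrate. This gives $\int_{\partial D}|\partial_2\Theta|^2=0$, contrary to Hopf's lemma. Hence $D=\R^2$.

Suppose that $\lambda_i=0$ and $w=\Theta_i\ne0$. Then $w>0$ and $-\Delta w=cw$ with $c\in L^1\cap L^\infty$. Testing with $\zeta^2/w$, where $\zeta\in C_c^\infty(\R^2)$, we obtain
\[
\int\zeta^2|\nabla\log w|^2\le4\int|\nabla\zeta|^2+2\|\zeta\|_\infty^2\|c\|_1 .
\]
The right-hand side is invariant under dilation of $\zeta$, so $\nabla\log w\in L^2(\R^2)$. By the Cauchy--Schwarz inequality, the mean of $\log w$ on $\partial B_r$ is at least $-C\sqrt{\log r}$ for $r\ge2$. Jensen's inequality gives $\int_{\partial B_r}w^2\ge2\pi re^{-2C\sqrt{\log r}}$, which contradicts $w\in L^2$.

Finally, testing the system with $\Theta$ and using the Gagliardo--Nirenberg inequality, we find $K(\Theta)\le2P(\Theta)\le CK(\Theta)\int|\Theta|^2$.
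\end{proof}

\subsection{Proof of the compactness theorem}
\begin{proof}[Proof of Theorem~\ref{thm:compact}\textup{(ii)}]
We may pass to subsequences throughout. Since $u_i^k>0$, the number $-\lambda_i^k$ is the first eigenvalue of $-\Delta+V_i^k-\sum_j\beta^k_{ij}(u_j^k)^2$. A fixed smooth test function and the bound on the masses give $\lambda_i^k\ge-C$. Testing the equation with $u_i^k$ gives the upper bound in
\begin{equation}\label{eq:lambda}
-C\le\lambda_i^k\le C\|U^k\|_\infty^2 .
\end{equation}
Put $\varepsilon_k=\|U^k\|_\infty^{-1}$ and $w^k(y)=\varepsilon_kU^k(\varepsilon_ky)$, extended by zero. We may assume that $\varepsilon_k^2\lambda_i^k\to\lambda_i\in[0,\infty)$. The functions $w^k$ have masses $m^k$ and supremum norm one. By their equations they are bounded in $H^1$, and by elliptic estimates up to the boundary they are uniformly Lipschitz.

Thus every sequence of translates of $w^k$ has a locally uniformly convergent subsequence. A nonzero limit satisfies the hypotheses of Lemma~\ref{lem:liouville}. It is therefore an entire solution with mass at least $c_0$, whose components vanish outside $I=\{i:\lambda_i>0\}$. Translating to the maximum points gives one such limit. In particular $I\ne\varnothing$, and $\max_i\lambda_i^k\to\infty$.

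Select successively sequences $y_1^k,y_2^k,\dots$, with mutual distances tending to infinity, such that $w^k(\cdot+y_l^k)\to\Theta^l\ne0$. Each limit has mass at least $c_0$, so the selection stops after a finite number $J$ of steps. Then
\begin{equation}\label{eq:outside}
\lim_{R\to\infty}\limsup_{k\to\infty}\ \sup\Bigl\{|w^k(y)|:y\notin\bigcup_{l\le J}B_R(y_l^k)\Bigr\}=0 .
\end{equation}
Let $\zeta$ vanish on these balls and equal one outside the doubled balls, with $|\nabla\zeta|\le C/R$. For $i\in I$, test the equation of $w_i^k$ with $\zeta^2w_i^k$. If $R$ and then $k$ are large, \eqref{eq:outside} gives
\[
\frac{\lambda_i}{2}\int\zeta^2(w_i^k)^2\le\int|\nabla\zeta|^2(w_i^k)^2\le CR^{-2}.
\]
Letting $k\to\infty$ and $R\to\infty$ proves \eqref{eq:wall}.
\end{proof}

The proof of (i) adapts the argument which shows that analytic Fredholm functionals have countably many critical values \cite{FNSS}.

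\begin{proof}[Proof of Theorem~\ref{thm:compact}\textup{(i)}]
Fix $m$, $I$ and $J$. Let $\mathcal S$ be the set of all
\[
(t,\lambda,\Theta^1,\dots,\Theta^J)\in(0,\infty)\times(0,\infty)^I\times\bigl(H^1(\R^2)^I\bigr)^J
\]
such that, for all $i\in I$ and $l\le J$,
\begin{equation}\label{eq:analytic}
\Theta_i^l-(-\Delta+\lambda_i)^{-1}\sum_{j\in I}\beta_{ij}(\Theta_j^l)^2\Theta_i^l=0,
\qquad \sum_{l'=1}^J\int(\Theta_i^{l'})^2=tm_i .
\end{equation}
These equations are real analytic. The derivative of the first group with respect to $(\Theta^l)_l$ is a compact perturbation of the identity, since multiplication by a function in $L^2(\R^2)$ is compact from $H^1$ to $H^{-1}$. By Lyapunov--Schmidt reduction, $\mathcal S$ is locally the analytic image of a finite-dimensional real analytic set. Such a set is a countable union of connected analytic manifolds \cite{BierstoneMilman}. By separability, $\mathcal S$ is covered by countably many analytic images of connected manifolds.

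The Nehari and Pohozaev identities for a solution of \eqref{eq:limit} read
\[
K(\Theta)+\sum_i\lambda_i\int\Theta_i^2=2P(\Theta),\qquad \sum_i\lambda_i\int\Theta_i^2=P(\Theta).
\]
Hence $K(\Theta^l)=P(\Theta^l)$ on $\mathcal S$. Differentiating along a smooth curve in $\mathcal S$ and using \eqref{eq:limit}, we obtain
\[
0=\frac{d}{d\sigma}\sum_l(K-P)(\Theta^l)
=-\sum_{i\in I}\lambda_i\frac{d}{d\sigma}\sum_l\int(\Theta_i^l)^2
=-\Bigl(\sum_{i\in I}\lambda_im_i\Bigr)\frac{dt}{d\sigma}.
\]
So $t$ is constant on each of the countably many pieces. Taking the union over $I$ and $J$ proves the first assertion.

The same reduction shows that the set of nonnegative solutions $(\lambda,\Theta)$ of \eqref{eq:limit} with $\Theta\ne0$ is $\sigma$-compact. Thus $\cW$ is a Borel set, and integration in polar coordinates shows that it is null.
\end{proof}

\section{Functions of very negative energy}\label{sec:low}

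In this section and the next we assume (V) and fix $m\in(0,\infty)^n$. Put $|m|=\sum_im_i$, and choose $b>0$ with $|\beta_{ij}|\le2b$ for all $i,j$. The integrand of $P(U)$ is then bounded in absolute value by $b|U|^4$. We treat two cases together.

\smallskip
\noindent\emph{Case H.} Condition (H) holds. We choose the origin and $\rho>0$ so that $\overline B_\rho$ is disjoint from $\Omega$ and is enclosed by a smooth Jordan curve in $\Omega$.

\smallskip
\noindent\emph{Case R.} The matrix $\beta$ is as in Theorem~\ref{thm:repulsive} and $m_1=m_2$. We put $\rho=0$ and $B_\rho=\varnothing$.

\smallskip
Let
\[
\cM=\Bigl\{U\in\prod_iH_i:\|u_i\|_2^2=m_i\Bigr\},\qquad
\cM^+=\{U\in\cM:u_i\ge0\text{ for all }i\},
\]
and, for $s>0$,
\begin{equation}\label{eq:functionals}
E_s=sA-P,\qquad J_s=sK-P .
\end{equation}
If $U$ is a critical point of $E_s$ on $\cM$, then $U/\sqrt s$ solves \eqref{eq:system} with masses $m/s$. For $L>0$ define
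\begin{equation}\label{eq:Y}
\cY(s,L)=\bigl\{U\in H^1(\R^2)^n:\ u_i\ge0,\ U=0\text{ on }B_\rho,\ \|u_i\|_2^2\le m_i,\ J_s(U)\le-L\bigr\}.
\end{equation}
These sets increase as $s$ decreases. Since $V_i\ge0$, extension by zero gives
\begin{equation}\label{eq:inclusion}
\cM^+\cap\{E_s\le-L\}\subset\cY(s,L).
\end{equation}
In Case H, every cyclic group $\Z_\ell$ acts on $\cY(s,L)$ by rotations about the origin. In Case R, the group $\Z_2$ acts by exchanging the components.

\subsection{The local mass}
For $r>0$ put $\mu_r(x)=\int_{B_r(x)}|U|^2$.

\begin{lemma}\label{lem:local}
Let $U\in H^1(\R^2)^n$ with $\int|U|^2\le|m|$, and let $\eta,r>0$. The set $\{\mu_r>\eta\}$ is covered by at most $|m|/\eta$ discs of radius $2r$ centered in this set. Moreover,
\begin{equation}\label{eq:localGN}
\int_{\{\mu_r\le\eta\}}|U|^4\le C_0\eta\bigl(K(U)+r^{-2}|m|\bigr),
\end{equation}
where $C_0$ is an absolute constant.
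\end{lemma}
\begin{proof}
For the first assertion, take a maximal family of disjoint discs of radius $r$ centered in $\{\mu_r>\eta\}$ and double them. For the second, tile the plane by squares $D$ of side $r/2$. If $D$ meets $\{\mu_r\le\eta\}$, then $\int_D|U|^2\le\eta$. Sum the Gagliardo--Nirenberg inequalities
\[
\int_D|U|^4\le C_0\int_D|U|^2\int_D\bigl(|\nabla U|^2+r^{-2}|U|^2\bigr)
\]
over these squares.
\end{proof}

\subsection{An equivariant map into a sphere}
\begin{proposition}\label{prop:index}
Let $s_*>0$. There are a prime $\ell$, equal to $2$ in Case R, a sphere $S^d$ with a free orthogonal action of $\Z_\ell$, and $L_0>0$, such that $\cY(s_*,L_0)$ admits a continuous $\Z_\ell$-equivariant map into $S^d$.
\end{proposition}
\begin{proof}
\emph{Case H.} Put $\eta=s_*/(bC_0)$ and choose a prime $\ell>2+2|m|/\eta$. Divide the plane into $\ell$ congruent sectors $D_1,\dots,D_\ell$ with vertex at the origin. Choose $r\in(0,\rho/2)$ so small that every disc of radius $2r$ centered in $\{|x|\ge\rho/2\}$ meets at most two sectors. Take $L_0>s_*r^{-2}|m|$.

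Let $U\in\cY(s_*,L_0)$. If $\mu_r\le\eta$ everywhere, then \eqref{eq:localGN} gives $J_{s_*}(U)\ge-s_*r^{-2}|m|>-L_0$, which is impossible. Hence the vector with entries
\[
\int_{D_j}(\mu_r-\eta)_+\,dx,\qquad j=1,\dots,\ell,
\]
has a positive entry. Since $\mu_r=0$ on $B_{\rho/2}$, Lemma~\ref{lem:local} and the choice of $\ell$ show that it also has a zero entry. The vector depends continuously on $U$, and rotation by $2\pi/\ell$ permutes its entries cyclically. Subtract the mean of the entries and normalize. This gives an equivariant map into the unit sphere of $\{z\in\R^\ell:\sum z_j=0\}$, on which $\Z_\ell$ acts freely because $\ell$ is prime.

\emph{Case R.} Take $L_0=1$. Let $U\in\cY(s_*,1)$, and write $w=u_1-u_2$ and $K=K(U)>0$. Since $\beta_{12}\le-a$,
\[
s_*K\le P(U)\le\frac a2\int(u_1^2-u_2^2)^2\le\frac a2\|w\|_4^2\|u_1+u_2\|_4^2\le C\|w\|_4^2K^{1/2}.
\]
Thus $\|w\|_4^4\ge c_1K$, with $c_1>0$ independent of $U$. For $\delta>0$ put $r=\delta K^{-1/2}$, and set
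\[
c_q=r^{-1}\int_{r(q+[0,1]^2)}w,\qquad q\in\Z^2.
\]
Let $w_r$ equal the mean of $w$ on each of these squares. The Sobolev--Poincar\'e inequality gives $\|w-w_r\|_4^4\le Cr^2K^2=C\delta^2K$. Fix $\delta$ so small that this is at most $c_1K/16$. Then $\|w_r\|_4^4\ge c_1K/16$, and hence
\[
\sum_qc_q^4=r^2\|w_r\|_4^4\ge\frac{c_1\delta^2}{16},\qquad \sum_qc_q^2\le\|w\|_2^2\le|m|.
\]
So $\max_q|c_q|\ge2\eta$ for some $\eta>0$ independent of $U$. The sequence $e_q=\operatorname{sgn}(c_q)(|c_q|-\eta)_+$ is nonzero and has at most $N=\lceil|m|/\eta^2\rceil$ nonzero entries. Identify $\Z^2$ with a subset of $\mathbb C$. By Vandermonde's formula, the vector
\[
\Bigl(\sum_qe_qq^j\Bigr)_{j=0}^{N-1}\in\mathbb C^N
\]
is nonzero. It is continuous in $U$, because $U\mapsto(c_q)$ is continuous into $\ell^2(\Z^2)$. It changes sign when the components are exchanged. Normalization gives the required map into $S^{2N-1}$.
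\end{proof}

\subsection{Moving a family into the domain}
A diffeomorphism which carries a large annulus into $\Omega$ distorts the kinetic energy, and may destroy the inequality $J_s<0$. We avoid this by cutting the functions down to small clusters and moving each cluster by a similarity. The clusters are never labelled, so they may merge or split along the family.

\begin{proposition}\label{prop:move}
Let $s>s'>0$. There is $L(s,s')>0$ with the following property. If $L\ge L(s,s')$, $X$ is a compact metric space and $f:X\to\cY(s,L)$ is continuous, then $f$ is homotopic in $\cY(s',L)$ to a continuous map
\[
f_1:X\longrightarrow\cM^+\cap\{E_{s'}\le-L-1\}.
\]
\end{proposition}
\begin{proof}
We first treat Case H.

\emph{Step 1: cutting off.} Choose $\eta>0$ and then $r>0$ so that
\begin{equation}\label{eq:choices}
2bC_0\eta\le\frac{s-s'}2,\qquad \frac{16r|m|}{\eta}\le\frac\rho8 .
\end{equation}
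Fix a smooth function $\psi$ with $\mathbf 1_{B_r}\le\psi\le\mathbf 1_{B_{2r}}$. Fix also a smooth function $\vartheta:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. For $U\in\cY(s,L)$ set
\[
\mu=\psi*|U|^2,\qquad \chi=\vartheta(\mu/\eta),\qquad \chi_\tau=1-\tau+\tau\chi,\quad0\le\tau\le1.
\]
Then $\mu_r\le\mu\le\mu_{2r}$. The function $\chi$ depends continuously on $U$ in $W^{1,\infty}$, and $\|\nabla\chi\|_\infty$ is bounded independently of $U$. Write $K=K(U)$. Since $\chi=1$ where $\mu_r\ge2\eta$, Lemma~\ref{lem:local} gives
\[
K(\chi_\tau U)\le K+C(\sqrt K+1),\qquad
P(\chi_\tau U)\ge P(U)-2bC_0\eta(K+r^{-2}|m|).
\]
Therefore
\[
J_{s'}(\chi_\tau U)\le J_s(U)-\frac{s-s'}2K+C(\sqrt K+1),
\]
with $C$ independent of $U$ and $L$. Also $L\le P(U)\le C|m|K$. We can thus choose $L(s,s')$ so that $J_{s'}(\chi_\tau U)\le J_s(U)$ whenever $L\ge L(s,s')$. This gives a homotopy in $\cY(s',L)$ from $U$ to $\widehat U=\chi U$.

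From now on $U$ ranges over the compact set $f(X)$, and constants may depend on $f$. By compactness in $L^2$, the sets $\{\mu\ge\eta/2\}$ lie in a fixed ball.

\emph{Step 2: shrinking the clusters.} For $l=1,2$ define
\[
\omega_l(t)=\max\{\vartheta(2\mu(x)/\eta):x_l=t\},\qquad
\xi_l(t)=\int_0^t\omega_l,\qquad
\xi(x)=(\xi_1(x_1),\xi_2(x_2)).
\]
The functions $\omega_l$ take values in $[0,1]$ and are jointly continuous in $(t,U)$. Since $\mu\ge\eta$ on $\supp\widehat U$,
\begin{equation}\label{eq:Dxi}
D\xi=\mathrm{Id}\qquad\text{on }\supp\widehat U.
\end{equation}
By Lemma~\ref{lem:local}, the set $\{\mu>\eta/2\}$ is covered by at most $2|m|/\eta$ discs of radius $4r$. Hence $\int\omega_l\le\rho/8$ by \eqref{eq:choices}, and $|\xi|\le\rho/4$.

For $0<\varepsilon\le1$ put
\[
\kappa=\varepsilon(2-\varepsilon)\le1,\qquad g(x)=(2-\varepsilon)(x-\xi(x)),\qquad T_\varepsilon=g+\kappa\xi .
\]
The map $T_\varepsilon$ acts on each coordinate separately, with derivative in $[\kappa,2]$. It is thus a bi-Lipschitz $C^1$ diffeomorphism of $\R^2$, and $T_1$ is the identity. For $|x|\ge\rho$ we have
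\[
|T_\varepsilon(x)|\ge(2-\varepsilon)\bigl(|x|-(1-\varepsilon)\rho/4\bigr)\ge|x|.
\]
By \eqref{eq:Dxi}, $Dg=0$ and $DT_\varepsilon=\kappa\,\mathrm{Id}$ on $\supp\widehat U$.

Whenever $T$ is a bi-Lipschitz $C^1$ diffeomorphism whose derivative on $\supp\widehat U$ is $\kappa$ times a rotation, put $T_\#\widehat U=\kappa^{-1}\widehat U\circ T^{-1}$. This function has the same masses as $\widehat U$, and
\begin{equation}\label{eq:scaling}
K(T_\#\widehat U)=\kappa^{-2}K(\widehat U),\qquad
J_{s'}(T_\#\widehat U)=\kappa^{-2}J_{s'}(\widehat U)\le-\kappa^{-2}L .
\end{equation}
Suppose that $\widehat U$ and $\kappa$ vary continuously, and that $T$ varies continuously for locally uniform convergence, with uniform bi-Lipschitz constants. Then $T_\#\widehat U$ varies continuously in $L^2$, as one sees by approximating $\widehat U$ by functions in $C_c$. By \eqref{eq:scaling} its $H^1$ norm is continuous as well, so it varies continuously in $H^1$.

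In particular, decreasing $\varepsilon$ from $1$ to any fixed positive value gives a homotopy $(T_\varepsilon)_\#\widehat U$ in $\cY(s',L)$. This value, at most $1/2$, will be chosen small in the next two steps.

\emph{Step 3: transporting the clusters.} For $\varepsilon\le1/2$, the sets $g(\supp\widehat U)$ lie in a fixed annulus $\mathcal A=\{9\rho/8\le|y|\le R\}$. There is a smooth isotopy $(\Phi_\tau)_{0\le\tau\le1}$ of $\R^2$, supported in a compact subset of $\{|y|>\rho\}$, with
\[
\Phi_0=\mathrm{Id},\qquad \Phi_1(\mathcal A)\subset\Omega .
\]
Indeed, the circle $|y|=2\rho$ and the curve in (H) are homotopic essential simple closed curves in $\{|y|>\rho\}$. Hence they are ambient isotopic there \cite[Section 1.2]{FarbMargalit}. We precede this isotopy by a radial one which compresses $\mathcal A$ into a thin neighborhood of the circle.

Write the polar decomposition $D\Phi_\tau=O_\tau S_\tau$, where $O_\tau$ is a rotation and $S_\tau$ is symmetric and positive definite. There is $c>0$ such that $S_\tau\ge c\,\mathrm{Id}$ and $|\Phi_\tau(y')-\Phi_\tau(y)|\ge c|y'-y|$ for all $\tau,y,y'$. Define
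\begin{equation}\label{eq:transport}
T_{\varepsilon,\tau}(x)=\Phi_\tau(g(x))+\kappa\,O_\tau(g(x))\,\xi(x).
\end{equation}
Then $T_{\varepsilon,0}=T_\varepsilon$, and $DT_{\varepsilon,\tau}=\kappa O_\tau(g)$ on $\supp\widehat U$.

We claim that $T_{\varepsilon,\tau}$ is bi-Lipschitz, uniformly in $\tau$ and $U$, for each sufficiently small $\varepsilon$. The upper bound is clear. Given $x,x'$, put
\[
y=g(x),\qquad p=g(x')-g(x),\qquad q=\xi(x')-\xi(x).
\]
Each coordinate of $g$ and of $\xi$ is a nondecreasing function of the corresponding coordinate of $x$. Hence $p\cdot q\ge0$. The difference $\delta=T_{\varepsilon,\tau}(x')-T_{\varepsilon,\tau}(x)$ satisfies
\begin{equation}\label{eq:difference}
\delta=\Phi_\tau(y+p)-\Phi_\tau(y)+\kappa O_\tau(y)q+\kappa\bigl(O_\tau(y+p)-O_\tau(y)\bigr)\xi(x').
\end{equation}
Taylor's formula and $p\cdot q\ge0$ give
\[
\delta\cdot O_\tau(y)p\ge c|p|^2-C|p|^3-C\kappa|p|^2,
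\]
with $C$ independent of $\varepsilon$. Thus $|\delta|\ge c|p|/2$ if $|p|\le c/(4C)$ and $\kappa\le c/(4C)$. If $|p|\ge c/(4C)$, then \eqref{eq:transport} gives $|\delta|\ge c|p|-\kappa\rho/2\ge c|p|/2$ for small $\varepsilon$. Moreover, \eqref{eq:difference} implies $\kappa|q|\le|\delta|+C|p|$. Since $x'-x=p/(2-\varepsilon)+q$, we conclude that $|x'-x|\le C_\varepsilon|\delta|$. This proves the claim.

A bi-Lipschitz map of $\R^2$ into itself has open and closed image, so $T_{\varepsilon,\tau}$ is a $C^1$ diffeomorphism. It maps $\supp\widehat U$ into the $\kappa\rho/4$-neighborhood of $\Phi_\tau(\mathcal A)$. For small $\varepsilon$, these neighborhoods avoid $\overline B_\rho$, and the one at $\tau=1$ lies in a compact set $D\subset\Omega$ independent of $\varepsilon$. Thus $(T_{\varepsilon,\tau})_\#\widehat U$ is a homotopy in $\cY(s',L)$. It ends at a family $\widetilde U$ supported in $D$, with $J_{s'}(\widetilde U)\le-\kappa^{-2}L$.

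\emph{Step 4: restoring the masses.} Fix $0\le\phi\in C_c^\infty(\Omega\setminus D)$ with $\|\phi\|_2=1$, and consider
\[
\widetilde u_i+\tau\bigl(m_i-\|\widetilde u_i\|_2^2\bigr)^{1/2}\phi,\qquad0\le\tau\le1.
\]
The potentials are bounded on $D\cup\supp\phi$. Hence this homotopy is continuous in $\prod_iH_i$, and along it $J_{s'}\le E_{s'}\le-\kappa^{-2}L+C$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ the right-hand side is at most $-L-1$. At $\tau=1$ we obtain $f_1$.

In Case R, perform Step 1 with $r=1$, ignoring the second condition in \eqref{eq:choices}. The functions $\widehat U$ are supported in a fixed ball. Replace Steps 2 and 3 by a dilation with small ratio $\kappa$, followed by a translation into a fixed closed disc $D\subset\Omega$. Step 4 is unchanged.
\end{proof}

\section{The existence of positive solutions}\label{sec:existence}

\subsection{A minimax alternative}
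Let $\mathcal N$ be the set of $s>0$ for which $E_s$ has no critical point on $\cM$ with all components positive. We write $CX$ for the cone over a space $X$. The cone over the empty space is a point.

\begin{lemma}\label{lem:minimax}
Let $0<s''<s'$ and suppose that $\mathcal N\cap(s'',s')$ is not a null set. Let $X$ be a compact metric space, possibly empty. Then every continuous map $f_1:X\to\cM^+\cap\{E_{s'}\le-L-1\}$ extends to a continuous map $CX\to\cM^+\cap\{E_{s''}\le-L\}$.
\end{lemma}
\begin{proof}
The space $\cM^+$ is contractible, by taking convex combinations and normalizing each component. So the class $\mathcal F$ of continuous extensions $F:CX\to\cM^+$ of $f_1$ is nonempty. Put
\[
c(s)=\inf_{F\in\mathcal F}\max_{CX}E_s\circ F .
\]
This function is nondecreasing. Suppose that the conclusion fails. Then $c(s)\ge-L$ and $E_s\circ f_1\le-L-1$ for all $s\in[s'',s']$. We show that no point $s\in(s'',s')$ at which $c$ is differentiable belongs to $\mathcal N$. This contradicts the hypothesis.

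Let $s_k\downarrow s$ and put $\varepsilon_k=(c'(s)+2)(s_k-s)$. For large $k$, choose $F_k\in\mathcal F$ with
\[
\max E_s\circ F_k\le\max E_{s_k}\circ F_k\le c(s)+\varepsilon_k .
\]
On the set $X_k=F_k(CX)\cap\{E_s\ge c(s)-\varepsilon_k\}$ we have
\[
A(U)=\frac{E_{s_k}(U)-E_s(U)}{s_k-s}\le2(c'(s)+2).
\]
For large $k$ there is $U^k\in\cM$, within distance $2\sqrt{\varepsilon_k}$ of $X_k$, at which the gradient of $E_s|_{\cM}$ has norm at most $8\sqrt{\varepsilon_k}$. Otherwise the quantitative deformation lemma on the complete manifold $\cM$ (see \cite[Lemmas 2.3 and 5.15]{Willem}) would push $F_k$ into $\{E_s\le c(s)-\varepsilon_k\}$ without moving $f_1$. Taking the absolute value of each component is continuous and preserves $E_s$. We would obtain a member of $\mathcal F$ below the level $c(s)$, which is impossible.

The sequence $U^k$ is bounded in $\prod_iH_i$. Its approximate Lagrange multipliers are bounded, as one sees by testing with each component. By (V) and interpolation, a subsequence converges weakly in $\prod_iH_i$ and strongly in $L^2\cap L^4$. The limit belongs to $\cM^+$ and is a critical point of $E_s|_{\cM}$. It is locally bounded by elliptic regularity, and its components are positive by the strong maximum principle. Thus $s\notin\mathcal N$.
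\end{proof}

\subsection{Proof of the existence theorems}
We use the following form of Dold's theorem \cite{Dold}. If $\Z_\ell$, $\ell\ge2$, acts freely and orthogonally on $S^d$, there is no continuous equivariant map from a $d$-connected $\Z_\ell$-complex into $S^d$. We apply it to the join of $d+2$ copies of $\Z_\ell$, which is $d$-connected.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:repulsive}]
For the assertions about almost every $t$, it suffices to prove that $\mathcal N$ is null in Cases H and R. Suppose that it is not, and choose $s_*>0$ such that $\mathcal N\cap(s_*,\infty)$ is not null. Let $\ell,d,L_0$ be given by Proposition~\ref{prop:index}. The outer measure of $\mathcal N\cap(s_*,s)$ is continuous in $s$. We can therefore find
\[
s_0>s_1>\dots>s_{2d+4}\ge s_*
\]
such that none of the sets $\mathcal N\cap(s_{2j+2},s_{2j+1})$, $0\le j\le d+1$, is null. Fix $L\ge L_0$ larger than all the numbers $L(s_{2j},s_{2j+1})$ of Proposition~\ref{prop:move}.

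Let $X_0=\varnothing$ and let $X_{j+1}=X_j*\Z_\ell$, with the diagonal action. We construct equivariant maps
\[
f^j:X_j\longrightarrow\cY(s_{2j},L),\qquad0\le j\le d+2,
\]
starting with the empty map. Suppose that $f^j$ is given, with $j\le d+1$. By Proposition~\ref{prop:move}, it is homotopic in $\cY(s_{2j+1},L)$ to a map into $\cM^+\cap\{E_{s_{2j+1}}\le-L-1\}$. By Lemma~\ref{lem:minimax} and \eqref{eq:inclusion}, the latter map extends over the cone with values in $\cY(s_{2j+2},L)$. Hence $f^j$ itself has an extension
\[
F:CX_j\longrightarrow\cY(s_{2j+2},L),
\]
which need not have any symmetry. The space $X_{j+1}$ is the union of the $\ell$ cones $\gamma\cdot CX_j$, $\gamma\in\Z_\ell$, and any two of them meet exactly in $X_j$. Define
\[
f^{j+1}(\gamma\cdot y)=\gamma\cdot F(y),\qquad y\in CX_j,\quad\gamma\in\Z_\ell .
\]
These definitions agree on $X_j$ because $f^j$ is equivariant. This completes the induction.

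Since $\cY(s_{2d+4},L)\subset\cY(s_*,L_0)$, we may compose $f^{d+2}$ with the map of Proposition~\ref{prop:index}. The result is an equivariant map $X_{d+2}\to S^d$, contrary to Dold's theorem. Thus $\mathcal N$ is null.

Now assume (B). Let $\mathcal E$ be the set of $m\in(0,\infty)^n$ which are limits of the masses of positive solutions $U^k$ with $\|U^k\|_\infty\to\infty$. A diagonal argument shows that $\mathcal E$ is relatively closed. By Theorem~\ref{thm:compact}, it is contained in $\cW$ and meets every ray in a countable set. Let $m\notin\mathcal E$, with $m_1=m_2$ in Case R. By the first part there are positive solutions with masses $t_km$, where $t_k\to1$. They are bounded in $L^\infty$, and their frequencies are bounded by \eqref{eq:lambda}. A subsequence converges in $C^1(\overline\Omega)$ to a nonnegative solution with masses $m$. Its components are positive by the strong maximum principle.
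\end{proof}

\section{The degree}\label{sec:degree}

We assume (B), and use the additivity, homotopy, product and reduction properties of the fixed point index \cite{GranasDugundji}. By Theorem~\ref{thm:compact}(ii), the solutions in Theorem~\ref{thm:degree} remain in a compact set as the off-diagonal entries of $\beta$ range over a neighborhood of zero. So $d(m)$ is the product of the degrees of the uncoupled equations. The same theorem allows us to deform their potentials to zero. After multiplying the unknown by a constant, it remains to prove that
\begin{equation}\label{eq:scalar-degree}
d(m)=\binom{k+h-1}{k}\qquad\text{for}\quad-\Delta u+\lambda u=u^3,\quad kM_W<m<(k+1)M_W .
\end{equation}
For $k=0$ this holds by deforming the coefficient of $u^3$ to zero.

We shall localize the peaks near the critical points of an auxiliary Morse function. The contributions of clustered peaks are then determined by cancellation, so their asymptotic analysis is not needed.

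\subsection{Reduction to a fixed frequency}
For $\Lambda>0$ let $T_\Lambda u=(-\Delta+\Lambda)^{-1}u^3$, with Dirichlet conditions.

\begin{lemma}\label{lem:frequency}
If $m$ is not a multiple of $M_W$ and $\Lambda$ is large, then
\[
d(m)=\ind\bigl(T_\Lambda,\{u\in\cC:\|u\|_2^2<m\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $-\lambda(u)$ be the first eigenvalue of $-\Delta-u^2$, with positive normalized eigenfunction $\varphi(u)$. Fix $0<\mu_0<\min\{m,M_W\}$. By Theorem~\ref{thm:compact}(ii) and \eqref{eq:lambda}, for large $\Lambda$ all positive solutions with mass $m$, or with mass at most $\mu_0$, have frequency less than $\Lambda$. On $\cC\setminus\{0\}$ consider
\[
u\longmapsto e^{\sigma(u)}\|u\|_2\,\varphi(u),\qquad
\sigma(u)=\max\{\|u\|_2^2-\mu,\ \lambda(u)-\Lambda\},\qquad\mu_0\le\mu\le m.
\]
The fixed points are the positive solutions with $\sigma=0$. Their masses and frequencies are bounded above, so they are bounded by Theorem~\ref{thm:compact}(ii). They stay away from zero, since either $\|u\|_2^2\ge\mu_0$ or $\|u\|_\infty^2\ge\Lambda$. Thus the total index is independent of $\mu$.

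For $\mu\in\{\mu_0,m\}$, the solutions of mass $\mu$ contribute $-d(\mu)$. Indeed, write $u=\varrho w$ with $\|w\|_2=1$. Near these solutions the map is homotopic to $(\varrho,w)\mapsto(\varrho e^{\varrho^2-\mu},\varphi(\sqrt\mu\,w))$, whose first factor has index $-1$. Comparing the two values of $\mu$, we obtain
\begin{equation}\label{eq:iota}
-1=-d(m)+\iota,
\end{equation}
where $\iota$ is the index of $u\mapsto e^{\lambda(u)-\Lambda}\|u\|_2\varphi(u)$ on $\{0<\|u\|_2^2<m\}$.

We deform this last map to $T_\Lambda$ without changing its fixed points. Put $\mathcal K_u=(-\Delta+\Lambda)^{-1}u^2$, so that $T_\Lambda u=\mathcal K_uu$. This operator is compact, nonnegative and self-adjoint on $H_0^1$ with the inner product of $-\Delta+\Lambda$. Its largest eigenvalue $\kappa(u)$ is simple, and $\log\kappa(u)$ has the sign of $\lambda(u)-\Lambda$.

First replace $\varphi(u)$ by the $L^2$-normalization of $(1-\tau)\varphi(u)+\tau T_\Lambda u$. At a fixed point $\lambda(u)=\Lambda$, so $\mathcal K_u\varphi=\varphi$, and $cu=(1-\tau)\varphi+\tau\mathcal K_uu$ for some $c>0$. Pairing with $\varphi$ gives $c\ge\tau$. Since $\mathcal K_u$ has norm less than one on $\varphi^\perp$, the function $u$ is a multiple of $\varphi$. Hence it is a solution with frequency $\Lambda$.

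Next deform the exponent $\lambda(u)-\Lambda$ linearly to $\log(\|T_\Lambda u\|_2/\|u\|_2)$. At a fixed point, $u$ is a positive eigenfunction of $\mathcal K_u$, so the second exponent is $\log\kappa(u)$. The two exponents have the same sign, and therefore both vanish. The final map is $T_\Lambda$. Its fixed point $0$ has index one, so \eqref{eq:iota} proves the lemma.
\end{proof}

\subsection{Localization of the peaks}
Put $\varepsilon=\Lambda^{-1/2}$ and $v=\varepsilon u$. We embed the resulting equation in the family
\begin{equation}\label{eq:semiclassical}
-\varepsilon^2\Delta v+Q(x)v=v^3,\qquad Q\in C^2(\overline\Omega),\quad Q\ge1,
\end{equation}
and write $\mathfrak m(v)=\varepsilon^{-2}\int v^2$. Let $B$ be a finite union of discs with disjoint closures in $\Omega$, and let $B'$ be the union of the concentric open discs of half the radius. Denote by $G_\Omega$ and $G_B$ the Dirichlet inverses of $-\varepsilon^2\Delta+Q$ on $\Omega$ and on $B$, the second extended by zero. On $\cC$ define
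\[
T^\tau v=(1-\tau)G_\Omega v^3+\tau G_Bv^3,\qquad0\le\tau\le1.
\]
A fixed point solves \eqref{eq:semiclassical} in $B$, and in all of $\Omega$ if $\tau=0$. Let $\Gamma$ be the fundamental solution of $-\Delta+1$ in $\R^2$, and let $\Gamma_\varepsilon=\varepsilon^{-2}\Gamma(\cdot/\varepsilon)$. By the maximum principle, a fixed point also satisfies
\begin{equation}\label{eq:kernel}
v\le\Gamma_\varepsilon*v^3 .
\end{equation}
Put $C_1=\int\Gamma(y)e^{|y|/2}dy$ and fix $\theta>0$ with $C_1\theta^2\le1/2$. We call $v$ \emph{localized} if $v\le\theta$ on $\overline\Omega\setminus B'$.

\begin{lemma}\label{lem:localize}
Consider a sequence of fixed points $v=T^\tau v$, with $\varepsilon\to0$, with $\mathfrak m(v)$ bounded, and with coefficients $Q$ converging to $Q_0$ in $C^1(\overline\Omega)$. Suppose that $\tau=0$ throughout, or that every $v$ is localized. Then, along a subsequence, there are $j\ge0$ and convergent sequences of points $x_1,\dots,x_j$ such that
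\begin{equation}\label{eq:decay}
v(x)\le C\sum_{l=1}^je^{-|x-x_l|/(2\varepsilon)},\qquad \mathfrak m(v)\to jM_W .
\end{equation}
If every $v$ is localized, or if $\tau=0$ and $\partial_\nu Q_0>0$ on $\partial\Omega$, then the limits of the $x_l$ are critical points of $Q_0$.
\end{lemma}
\begin{proof}
In both cases \eqref{eq:semiclassical} holds in $\Omega$ within a fixed distance of $\{v>\theta\}$. If $\|v\|_\infty\to\infty$, rescaling at a maximum point by the length $\varepsilon/\|v\|_\infty$ would give a nonzero limit with zero frequency. This contradicts Lemma~\ref{lem:liouville}, so $v$ is bounded.

Rescale by the length $\varepsilon$ at points where $v>\theta$. By Lemma~\ref{lem:liouville}, each limit is a positive solution in $H^1(\R^2)$ of $-\Delta w+qw=w^3$, with $q\ge1$. By radial symmetry and uniqueness \cite{GNN81,Kwong}, it is a translate of $\sqrt q\,W(\sqrt q\,\cdot)$ and has mass $M_W$. As in Section~\ref{sec:blowup}, we obtain finitely many such points $x_l$, with $|x_l-x_{l'}|/\varepsilon\to\infty$ for $l\ne l'$, and a number $R$ such that $v\le\theta$ outside $\bigcup_lB_{R\varepsilon}(x_l)$.

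If $j=0$, then \eqref{eq:kernel} gives $v=0$. Otherwise let $w$ be the sum in \eqref{eq:decay}. We have $v^3\le\theta^2v+Cw$ and $\Gamma_\varepsilon*w\le C_1w$. Hence \eqref{eq:kernel} gives $\sup(v/w)\le\frac12\sup(v/w)+C$. This proves the pointwise bound, and dominated convergence gives the limit of the mass.

Let $x_*$ be the limit of one of the $x_l$, and suppose that $\nabla Q_0(x_*)\ne0$. Put $Y=\zeta\,\nabla Q_0(x_*)$, where $\zeta\ge0$ is a cutoff equal to one near $x_*$, whose support is small and contains no other limit point. Multiplying \eqref{eq:semiclassical} by $Y\cdot\nabla v$ gives
\[
\int_\Omega(Y\cdot\nabla Q)v^2+\varepsilon^2\int_{\partial\Omega}(\partial_\nu v)^2\,Y\cdot\nu
\le C\int_{\Omega\cap\supp\nabla\zeta}\bigl(\varepsilon^2|\nabla v|^2+v^2\bigr).
\]
The right-hand side is $O(e^{-c/\varepsilon})$, by \eqref{eq:decay} and Caccioppoli's inequality. The boundary term is absent in the localized case, and is nonnegative if $\partial_\nu Q_0>0$. The first term is at least $c\varepsilon^2$. This is a contradiction.
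\end{proof}

\subsection{Proof of the degree formula}
\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We work with power series modulo $x^{k+1}$. Only finitely many compact families of problems will occur, and $\varepsilon$ is taken small enough for all of them. Define
\[
Z_\Omega=\sum_{j=0}^kz_jx^j,\qquad
z_j=\ind\bigl(T^0,\{v\in\cC:|\mathfrak m(v)-jM_W|<M_W/2\}\bigr).
\]
By Lemma~\ref{lem:localize}, these indices are defined and do not change when $Q$ is deformed linearly to $1$. Lemma~\ref{lem:frequency} gives
\begin{equation}\label{eq:partial-sum}
d(m)=z_0+\dots+z_k .
\end{equation}

Choose a Morse function $Q\ge2$ with $\partial_\nu Q>0$ on $\partial\Omega$. Let $B$ consist of discs of a small radius $r$ centered at its critical points. By Lemma~\ref{lem:localize}, the fixed points counted in $Z_\Omega$ satisfy $v<\theta$ outside $B'$. By the same lemma, so do all localized fixed points of $T^\tau$, $0\le\tau\le1$, with mass at most $(k+1)M_W$, and their masses are close to multiples of $M_W$. Hence $Z_\Omega$ can be computed from the localized fixed points of $T^1$.

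The map $T^1$ takes values in the functions supported in $\overline B$, and acts there on each disc separately. By the reduction and product properties, $Z_\Omega$ is the product of the corresponding series for the individual discs. For small $r$, the restrictions of $Q$ to two discs whose centers have the same Morse index can be joined, after translation, by a path of functions $Q\ge1$ having the center as their only critical point. To see this, deform each restriction to its quadratic Taylor polynomial, and then deform the constant and the Hessian. Lemma~\ref{lem:localize} shows that the series of a disc depends only on the Morse index $i$. Denoting it by $Z_i$, we have
\begin{equation}\label{eq:product}
Z_\Omega=Z_0^{n_0}Z_1^{n_1}Z_2^{n_2},
\end{equation}
where $n_i$ is the number of critical points of index $i$. The series $Z_i$ do not depend on $\Omega$.

Now let $\Omega$ be the unit disc and $Q=1$. The positive solution of \eqref{eq:semiclassical} is radially decreasing and unique \cite{GNN79,Kwong}. It is the least energy solution, so its mass $\mathfrak m$ is bounded as $\varepsilon\to0$. Radial monotonicity forces $j=1$ in Lemma~\ref{lem:localize}. The total index of $T^0$ on a large ball of $\cC$ is zero \cite{FLN}, and the trivial solution has index one. Therefore $Z_\Omega=1-x$ for the disc.

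The disc carries admissible Morse functions with $(n_0,n_1,n_2)$ equal to $(1,0,0)$, $(2,1,0)$ and $(1,1,1)$. We take the same radius $r$ for these three functions and for the one on the original domain. Then \eqref{eq:product} gives
\[
Z_0=Z_0^2Z_1=Z_0Z_1Z_2=1-x .
\]
Hence $Z_0=Z_2=1-x$ and $Z_1=(1-x)^{-1}$. On a domain with $h$ holes, the Poincar\'e--Hopf theorem gives $n_0-n_1+n_2=1-h$, so that $Z_\Omega=(1-x)^{1-h}$. By \eqref{eq:partial-sum}, $d(m)$ is the coefficient of $x^k$ in $(1-x)^{-h}$. This proves \eqref{eq:scalar-degree}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BahriBerestycki}
A. Bahri and H. Berestycki, A perturbation method in critical point theory and applications, \emph{Trans. Amer. Math. Soc.} \textbf{267} (1981), 1--32.

\bibitem{BahriCoron}
A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} \textbf{41} (1988), 253--294.

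\bibitem{BJMR}
L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz, A general existence result for the Toda system on compact surfaces, \emph{Adv. Math.} \textbf{285} (2015), 937--979.

\bibitem{BierstoneMilman}
E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{67} (1988), 5--42.

\bibitem{ChenLin}
C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1667--1727.

\bibitem{DWW}
E. N. Dancer, J. Wei and T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{27} (2010), 953--969.

\bibitem{Djadli}
Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 205--220.

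\bibitem{Dold}
A. Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} \textbf{19} (1983), 65--69.

\bibitem{EstebanLions}
M. J. Esteban and P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{93} (1982), 1--14.

\bibitem{FarbMargalit}
B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, Princeton, 2012.

\bibitem{FLN}
D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, \emph{J. Math. Pures Appl.} \textbf{61} (1982), 41--63.

\bibitem{FNSS}
S. Fu\v c\'ik, J. Ne\v cas, J. Sou\v cek and V. Sou\v cek, \emph{Spectral Analysis of Nonlinear Operators}, Lecture Notes in Math. 346, Springer, Berlin, 1973.

\bibitem{GGYY}
F. Gao, Y. Guo, S. Yan and W. Yu, Topological degree and existence of nontrivial normalized solutions for mass-critical Gross--Pitaevskii systems, preprint (2026), arXiv:2608.19663.

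\bibitem{GNN79}
B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} \textbf{68} (1979), 209--243.

\bibitem{GNN81}
B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, \emph{Adv. in Math. Suppl. Stud.} \textbf{7A} (1981), 369--402.

\bibitem{GranasDugundji}
A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{GuoLiSong}
Q. Guo, W. Li and S. Song, Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints, preprint (2026), arXiv:2611.21061.

\bibitem{GuoYang}
Q. Guo and J. Yang, Excited states for two-component Bose--Einstein condensates in dimension two, \emph{J. Differential Equations} \textbf{343} (2023), 659--686.

\bibitem{GLWZ}
Y. Guo, S. Li, J. Wei and X. Zeng, Ground states of two-component attractive Bose--Einstein condensates I: existence and uniqueness, \emph{J. Funct. Anal.} \textbf{276} (2019), 183--230.

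\bibitem{GuoSeiringer}
Y. Guo and R. Seiringer, On the mass concentration for Bose--Einstein condensates with attractive interactions, \emph{Lett. Math. Phys.} \textbf{104} (2014), 141--156.

\bibitem{Jeanjean}
L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{129} (1999), 787--809.

\bibitem{Kwong}
M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^N$, \emph{Arch. Ration. Mech. Anal.} \textbf{105} (1989), 243--266.

\bibitem{LPWY}
P. Luo, S. Peng, J. Wei and S. Yan, Excited states of Bose--Einstein condensates with degenerate attractive interactions, \emph{Calc. Var. Partial Differential Equations} \textbf{60} (2021), Article 155.

\bibitem{NTV}
B. Noris, H. Tavares and G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} \textbf{7} (2014), 1807--1838.

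\bibitem{PPVV}
B. Pellacci, A. Pistoia, G. Vaira and G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, \emph{J. Differential Equations} \textbf{275} (2021), 882--919.

\bibitem{PierottiVerzini}
D. Pierotti and G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, \emph{Calc. Var. Partial Differential Equations} \textbf{56} (2017), Article 133.

\bibitem{Struwe80}
M. Struwe, Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems, \emph{Manuscripta Math.} \textbf{32} (1980), 335--364.

\bibitem{Struwe88}
M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} \textbf{160} (1988), 19--64.

\bibitem{WeiWeth}
J. Wei and T. Weth, Radial solutions and phase separation in a system of two coupled Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} \textbf{190} (2008), 83--106.

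\bibitem{Willem}
M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
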